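\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hy}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A sharp logarithmic threshold for periodic eigenvalue gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
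Consider a locally constant or fiber-bunched linear cocycle over an irreducible subshift of finite type. We prove that it has a dominated splitting of index $i$ as soon as its $i$-th logarithmic eigenvalue gap on orbits of period $n$ exceeds $2\log n$ by a quantity tending to infinity. Earlier criteria ask for a gap linear in $n$. The constant $2$ cannot be lowered, even for locally constant cocycles over full shifts.
\end{abstract}

\section{Introduction}

How large must the eigenvalue gaps of a linear cocycle along periodic orbits be in order to force a dominated splitting? We show that the right order of magnitude is logarithmic in the period, and we find the best constant.

\subsection{Dominated splittings from logarithmic gaps}

Let $\sigma:X\to X$ be an irreducible subshift of finite type and $\Phi:X\to\GL(d,\RR)$ a cocycle, with products $\Phi^{(n)}(x)=\Phi(\sigma^{n-1}x)\cdots\Phi(x)$. We write $\lambda_1\geq\dots\geq\lambda_d$ for the logarithms of the moduli of the eigenvalues of a matrix, and $\mu_1\geq\dots\geq\mu_d$ for the logarithms of its singular values. With the convention $\min\emptyset=+\infty$, set
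\[
\Delta_i(n)=\min\big\{(\lambda_i-\lambda_{i+1})(\Phi^{(n)}(x))\ :\ \sigma^nx=x\big\}.
\]
Kassel and Potrie \cite[Th.\,1.1 and 3.1]{KP} proved that a locally constant cocycle has a dominated splitting of index $i$ if and only if $\Delta_i(n)\geq cn$ for some $c>0$. We weaken both the growth condition and the assumption on the cocycle.

\begin{thm}\label{thm:main}
Let $\Phi:X\to\GL(d,\RR)$ be a cocycle with regular holonomies over an irreducible subshift of finite type, for instance a locally constant cocycle or a H\"older fiber-bunched one. For $1\leq i\leq d-1$, it has a dominated splitting of index $i$ if and only if
\[
\Delta_i(n)-2\log n\longrightarrow+\infty .
\]
\end{thm}

Here \emph{regular} means that the cocycle and its holonomies have $n$-th variation $o(n^{-2})$ (Definition~\ref{def:hol}). No irreducibility or typicality is assumed of $\Phi$. Thus either $\Delta_i$ grows at least linearly, or $\Delta_i(n)\leq2\log n+O(1)$ for infinitely many $n$.

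The criterion $\Delta_i(n)\geq cn$ is due in dimension two to Avila--Bochi--Yoccoz \cite{ABY} for locally constant cocycles, and to Velozo \cite{Ve} for fiber-bunched ones. In higher dimension it was extended by Park \cite{Pa} to typical fiber-bunched cocycles, and recently by Backes \cite{Ba} to strongly bunched cocycles. Theorem~\ref{thm:main} contains these criteria. It fails for general H\"older cocycles \cite{Ve}; for those, DeWitt--Gogolev \cite{DG} obtain domination from nearly constant periodic data. The function $2\log n$ appears in \cite[Th.\,1.1]{GGKW}, as a lower bound on \emph{singular value} gaps that yields boundary maps for representations of hyperbolic groups.

\subsection{Optimality}

Kassel and Potrie \cite[Ex.\,3.8]{KP} give a non-dominated cocycle whose periodic gaps are all positive. Those gaps stay bounded along a sequence of orbits, so one might hope that $\Delta_i(n)\to+\infty$ is enough. It is not, and the constant in Theorem~\ref{thm:main} is already the best possible in their setting.

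\begin{thm}\label{thm:sharp}
For any $\varepsilon>0$ there exist $N,C$ and a locally constant cocycle over a full shift, with values in $\mathrm{O}(N,1)$, which has no dominated splitting of index $1$ and satisfies, for all $n\geq1$,
\[
\Delta_1(n)>0\qquad\text{and}\qquad\Delta_1(n)\geq(2-\varepsilon)\log n-C .
\]
\end{thm}

Within the whole class covered by Theorem~\ref{thm:main}, there is a finer example in dimension two.

\begin{prop}\label{prop:SL2}
Over the full shift on four symbols there is an $\SL(2,\RR)$-cocycle with regular holonomies which has no dominated splitting and satisfies $\Delta_1(n)\geq2\log n-24\log\log n-O(1)$.
\end{prop}

We do not determine the best constant for locally constant cocycles of a \emph{fixed} dimension. Nor do we know whether Theorem~\ref{thm:main} holds for holonomies that are merely continuous.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces bundles with holonomies and a test for domination. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and Proposition~\ref{prop:SL2} in Section~\ref{sec:SL2}. The last two sections can be read independently of Section~\ref{sec:proof}.

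\section{Preliminaries}\label{sec:prelim}

\subsection{Subshifts}

The subshift $X$ is defined by an irreducible transition matrix. We write $x\sim_sy$ if $x_k=y_k$ for all $k\geq0$, and $x\sim_uy$ if $x_k=y_k$ for all $k\leq0$.

Let $f$ be a map from a closed subset of $X$ or of $X\times X$ to a Riemannian manifold. We denote by $\var_nf$ the largest distance between values of $f$ at arguments whose coordinates agree on $[-n,n]$. We call $f$ \emph{regular} if $\var_nf=o(n^{-2})$. This is a local property, preserved by composition with smooth maps.

\begin{remark}\label{rem:sat}
Let $Z\subset X$ be a nonempty closed union of $\sim_s$-classes with $\sigma^{-1}Z\subset Z$. Then $Z=X$, because any admissible word can be inserted into the past of a point of $Z$.
\end{remark}

\subsection{Holonomies and bundles}

\begin{defi}\label{def:hol}
Let $\Phi$ be a regular cocycle. A \emph{stable holonomy} for $\Phi$ is a regular map $(x,y)\mapsto H^s_{x,y}\in\GL(d,\RR)$, defined for $x\sim_sy$, such that
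\[
H^s_{y,z}H^s_{x,y}=H^s_{x,z}\qquad\text{and}\qquad\Phi(y)H^s_{x,y}=H^s_{\sigma x,\sigma y}\Phi(x).
\]
An \emph{unstable holonomy} $H^u$ is defined in the same way, for $\sim_u$ and the inverse cocycle over $\sigma^{-1}$. We say that $\Phi$ has \emph{regular holonomies} if it has both.
\end{defi}

If $\Phi(x)$ depends only on $x_0$, we take $H^s=H^u=\id$. If $\Phi$ is H\"older and fiber-bunched, we take $H^s_{x,y}=\lim_n\Phi^{(n)}(y)^{-1}\Phi^{(n)}(x)$, and similarly for $H^u$ (see \cite{BGa}). This limit is reached exponentially fast, and the H\"older constants of its terms grow at most exponentially. It is therefore H\"older in $(x,y)$, hence regular.

By a \emph{bundle} we mean $E=X\times\RR^d$ equipped with a regular cocycle. A \emph{subbundle} is a regular invariant map from $X$ to a Grassmannian. Since $X$ is totally disconnected, subbundles and their quotients have regular frames, so they are again bundles. A sum or intersection of subbundles is a subbundle whenever its dimension is constant.

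An \emph{$s$-bundle} is a bundle with a stable holonomy, and an \emph{$s$-subbundle} is an $H^s$-invariant subbundle. A \emph{morphism} of $s$-bundles is a regular family of linear maps commuting with $\Phi$ and $H^s$. It has constant rank, by Remark~\ref{rem:sat} applied to the set where the rank is minimal. In particular, an intersection of $s$-subbundles is an $s$-subbundle. A nonzero $s$-bundle $E$ is \emph{simple} if its only $s$-subbundles are $0$ and $E$. A direct sum of simple $s$-bundles is \emph{semisimple}; in it, every $s$-subbundle has a complementary $s$-subbundle. We define \emph{$u$-bundles} likewise. By reversing time, every statement about $s$-bundles has a counterpart for $u$-bundles.

\begin{fact}\label{fact:Chev}
The exterior powers of a semisimple $s$-bundle are semisimple.
\end{fact}

\begin{proof}
Since morphisms have constant rank, $s$-bundles form a rigid abelian tensor category, and taking the fiber at a point is an exact faithful tensor functor. By Remark~\ref{rem:sat}, the endomorphisms of the trivial line are the constants. Hence this category is equivalent to that of finite-dimensional representations of an affine group scheme over $\RR$ \cite[Th.\,2.11]{DM}. In characteristic zero, tensor products of semisimple representations are semisimple, by Chevalley's theorem.
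\end{proof}

\subsection{Dominated splittings}

A \emph{dominated splitting of index $i$} is a continuous invariant splitting $E^{cu}\oplus E^{cs}$, with $\dim E^{cu}=i$, for which there are $c,C>0$ such that $\|\Phi^{(n)}v\|\leq Ce^{-cn}\|\Phi^{(n)}w\|$ for all $n\geq0$ and all unit vectors $v\in E^{cs}$, $w\in E^{cu}$ over the same point.

\begin{fact}[Bochi--Gourmelon \cite{BGo}]\label{fact:BG}
A continuous cocycle over a homeomorphism of a compact metric space has a dominated splitting of index $i$ if and only if there are $c,C>0$ such that $(\mu_i-\mu_{i+1})(\Phi^{(n)}(x))\geq cn-C$ for all $x$ and all $n\geq0$.
\end{fact}

Domination is also an open condition in the uniform topology (see \cite[Fact~2.4]{KP}). We need the following auxiliary test. The doubling step in its proof is a crude form of the avalanche principle of \cite{GS}.

\begin{lem}\label{lem:quad}
Let $\Phi$ be a continuous cocycle and $\epsilon(n)=\sup_xe^{(\mu_2-\mu_1)(\Phi^{(n)}(x))}$. If $\epsilon(n)=o(n^{-2})$, then $\Phi$ has a dominated splitting of index $1$.
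\end{lem}

\begin{proof}
Fix $x$ and put $f(m,n)=\log\|\Phi^{(n-m)}(\sigma^mx)\|$ for $m\leq n$. A matrix $g$ of rank one satisfies $\|AgB\|\,\|g\|=\|Ag\|\,\|gB\|$ for all $A,B$. An invertible $g$ lies within $e^{\mu_2(g)}$ of a matrix of rank one, and $\Phi^{\pm1}$ is bounded. Hence, for a uniform $C$,
\[
|f(a-1,b+1)-f(a-1,b)-f(a,b+1)+f(a,b)|\leq C\epsilon(b-a).
\]
Summing over $0<a\leq k\leq b<n$ gives
\[
|f(0,n)-f(0,k)-f(k,n)|\leq C\sum_{l<n}(l+1)\epsilon(l)=o(\log n).
\]
Take $k=\lfloor n/2\rfloor$. Since $e^{(\mu_2-\mu_1)(g)}=\|\Lambda^2g\|/\|g\|^2$ and $\|\Lambda^2\cdot\|$ is submultiplicative, we get $\epsilon(n)\leq\sqrt n\,\epsilon(k)\,\epsilon(n-k)$ for large $n$. So $\eta(n)=n\epsilon(n)$ satisfies $\eta(n)\leq\eta(k)\eta(n-k)$ for large $n$. Choose $L$ large, with $\eta\leq1/2$ on $[L,2L)$. By induction, $\eta(n)\leq2^{-n/(2L)}$ for all $n\geq L$, and Fact~\ref{fact:BG} applies.
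\end{proof}

\section{Logarithmic gaps and dominated splittings}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Domination gives $\Delta_i(n)\geq cn$, by Fact~\ref{fact:BG} and the formula $\lambda_j(g)=\lim_k\mu_j(g^k)/k$. For the converse we may replace $\Phi$ by $\Lambda^i\Phi$, so we assume $i=1$ and
\begin{equation}\label{eq:hyp}
e^{-\Delta_1(n)}=o(n^{-2}).
\end{equation}
As in \cite{KP}, which builds on \cite{GGKW}, we treat a semisimple case first and then reduce to it. The new difficulty is that a subbundle invariant under one holonomy need not be invariant under the other.

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:line}
Let $L$ be a subbundle of rank one of an $s$-bundle. Then
\[
W(x)=\sum_{y\sim_sx}H^s_{y,x}L(y)
\]
is an $s$-subbundle, and $W=L\oplus W'$ for an $s$-subbundle $W'$. If $W'\neq0$, this splitting is dominated, with $E^{cu}=L$.
\end{lem}

\begin{proof}
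The family $W$ is $H^s$-invariant, and $\Phi(x)W(x)\subset W(\sigma x)$. Choose a basis of $W(x)$ in finitely many lines $H^s_{y,x}L(y)$. For $x'$ near $x$, replace each $y$ by the point with the past of $y$ and the future of $x'$. This gives independent vectors of $W(x')$ that depend regularly on $x'$. So $\dim W$ is lower semicontinuous, hence constant by Remark~\ref{rem:sat}, and $W$ is an $s$-subbundle. By compactness, such bases of unit vectors can be chosen with volume bounded below.

The matrix $\Phi^{(n)}(x)$ maps $H^s_{y,x}L(y)$ to $H^s_{\sigma^ny,\sigma^nx}L(\sigma^ny)$. By regularity, this line makes an angle $o(n^{-2})$ with $L(\sigma^nx)$. Hence, uniformly in $x$,
\begin{equation}\label{eq:quot}
\|\Phi^{(n)}(x)|_{W/L}\|=o(n^{-2})\,\|\Phi^{(n)}(x)|_W\|.
\end{equation}
Suppose $W\neq L$. The left-hand side of \eqref{eq:quot} bounds the second singular value on $W$, so Lemma~\ref{lem:quad} gives a dominated splitting $W=E^{cu}\oplus W'$ of index $1$. Applying \eqref{eq:quot} to a vector of $E^{cu}(\sigma^{-n}x)$ and letting $n\to\infty$, we find $E^{cu}(x)=L(x)$.

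The space $W'(x)$ consists of the vectors that grow exponentially more slowly than $\|\Phi^{(n)}(x)|_W\|$, so $W'$ is $H^s$-invariant. It remains to see that $W'$ is regular. Work in a regular frame of $W$. Fix $m$ such that every $\Phi^{(m)}(x)^{-1}$ contracts by $1/2$ a uniform neighborhood of $W'(\sigma^mx)$ in the space of hyperplanes. For large $n$ we then have $\var_nW'\leq\frac12\var_{n-m}W'+o(n^{-2})$, which implies $\var_nW'=o(n^{-2})$.
\end{proof}

\begin{lem}\label{lem:auto}
In a semisimple $s$-bundle $E$, every subbundle is an $s$-subbundle. In particular, a simple $s$-bundle has no subbundle other than $0$ and itself.
\end{lem}

\begin{proof}
Let $V$ be a subbundle of rank $k\geq1$, and apply Lemma~\ref{lem:line} to $L=\Lambda^kV\subset\Lambda^kE$. By Fact~\ref{fact:Chev}, $W'$ has a complementary $s$-subbundle in $W$. By domination, $L$ is the only continuous invariant complement of $W'$ in $W$. So $L$ is $H^s$-invariant, and therefore so is $V$.
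\end{proof}

\begin{lem}\label{lem:inter}
Let $E$ be an $s$-bundle, $S$ an $s$-subbundle and $V$ any subbundle. Then $\dim(V(x)\cap S(x))$ does not depend on $x$.
\end{lem}

\begin{proof}
Let $k$ be the rank of $V$, and let $L=\Lambda^kV$, $W$, $W'$ be as above. For $1\leq m\leq k$, consider the $s$-subbundle $K=\Lambda^mS\wedge\Lambda^{k-m}E$ of $\Lambda^kE$. We have $\dim(V(x)\cap S(x))\geq m$ if and only if $L(x)\subset K(x)$.

Both $K\cap W$ and $K\cap W'$ are $s$-subbundles. If they are equal, then $L(x)\subset K(x)$ holds for no $x$. Otherwise, by compactness, every fiber of $K\cap W$ contains a vector at a definite angle from $W'$. Take such a vector over $\sigma^{-n}x$. Its image under $\Phi^{(n)}$ lies in $K(x)$, and its direction tends to $L(x)$ as $n\to\infty$. So $L(x)\subset K(x)$ for all $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} in the semisimple case}\label{subsec:ss}

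Let $E$ have both holonomies. Let $w=w_0\cdots w_r$ be an admissible word with $r\geq1$, and let $y,x\in X$ satisfy $y_0=w_0$ and $x_0=w_r$. There is a unique $z$ with $z\sim_uy$, $z_0\cdots z_r=w$ and $\sigma^rz\sim_sx$. The \emph{transition} along $w$ is
\[
T_w(y,x)=H^s_{\sigma^rz,x}\,\Phi^{(r)}(z)\,H^u_{y,z}\ :\ E_y\longrightarrow E_x .
\]
It is a regular function of $(y,x)$.

\begin{lem}\label{lem:close}
Fix $w$. Suppose that $x_n=w_0$ and $x_0=w_r$, and let $p$ be the periodic point that repeats $x_0\cdots x_{n-1}w_0\cdots w_{r-1}$. Then $\Phi^{(n+r)}(p)$ is conjugate to
\[
\big(T_w(\sigma^nx,x)+o(1)\big)\,\Phi^{(n)}(x),
\]
where $o(1)\to0$ as $n\to\infty$, uniformly in $x$.
\end{lem}

\begin{proof}
Let $q$ agree with $x$ on $(-\infty,n]$ and with $p$ on $[0,+\infty)$. Conjugating $\Phi^{(n+r)}(p)$ by $H^s_{p,q}$ gives
\[
H^s_{\sigma^{n+r}q,q}\,\Phi^{(n+r)}(q)=T_w(\sigma^nx,q)\,\Phi^{(n)}(x)\,H^u_{q,x}.
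\]
This is conjugate to $H^u_{q,x}T_w(\sigma^nx,q)\Phi^{(n)}(x)$, and $q$ agrees with $x$ on $[-n,n]$.
\end{proof}

The next statement replaces the inequality of Benoist \cite{Be} used in \cite{KP}. The idea of spanning by transitions comes from the notion of spannability in \cite{BGa}.

\begin{prop}\label{prop:trace}
Suppose that $E$ is semisimple both as an $s$-bundle and as a $u$-bundle. There are $c>0$ and a finite set of words such that, for all $x\in X$ and $n\geq1$, some word $w$ of this set satisfies
\[
\big|\tr\big(T_w(\sigma^nx,x)\,\Phi^{(n)}(x)\big)\big|\geq c\,\|\Phi^{(n)}(x)\|.
\]
\end{prop}

\begin{proof}
Let $\cA(y,x)\subset\mathrm{Hom}(E_y,E_x)$ be the span of all transitions from $y$ to $x$. Fix $y$. The family $\cA(y,\cdot)$ is $H^s$-invariant, its dimension is lower semicontinuous, and $\Phi(x)\cA(y,x)\subset\cA(y,\sigma x)$. As in Lemma~\ref{lem:line}, it is therefore an $s$-subbundle of $\mathrm{Hom}(E_y,E)\simeq E^{\oplus d}$. By the unstable version of Lemma~\ref{lem:auto}, it is also $H^u$-invariant. Hence
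\[
T\,\cA(y,x)=\cA(y,x')\quad\text{for every transition $T$ from $x$ to $x'$.}
\]
In particular $\cA(x,x')\,\cA(y,x)\subset\cA(y,x')$. As transitions are invertible, $\dim\cA(y,x)$ is independent of $(y,x)$. So $\cA$ is a continuous vector bundle over $X\times X$, and each $\cA(x,x)$ is an algebra.

Let $V\subset E_x$ be an $\cA(x,x)$-invariant subspace. Then $x'\mapsto\cA(x,x')V$ is an $s$-subbundle with fiber $V$ at $x$. A complementary $s$-subbundle is $H^u$-invariant by Lemma~\ref{lem:auto}, so its fiber at $x$ is $\cA(x,x)$-invariant. Thus $E_x$ is a faithful semisimple $\cA(x,x)$-module. The kernel of the form $(M,M')\mapsto\tr(MM')$ on $\cA(x,x)$ is an ideal of nilpotent elements, so it is zero.

Consequently, for every nonzero $M\in\cA(x,y)$ there is a word $w$ with $\tr(T_w(y,x)M)\neq0$. By compactness of the unit sphere bundle of $\cA$, finitely many words suffice, with a uniform lower bound. Finally, $\Phi^{(n)}(x)$ is itself a transition, so it belongs to $\cA(x,\sigma^nx)$.
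\end{proof}

Now suppose that $E$ is semisimple in both senses and that \eqref{eq:hyp} holds. By Fact~\ref{fact:Chev}, Proposition~\ref{prop:trace} applies to $\Lambda^2E$. Combined with Lemma~\ref{lem:close}, it gives for each $x$ and each large $n$ a point $p$ fixed by $\sigma^{n+r}$, with $r$ bounded, such that $g=\Phi^{(n+r)}(p)$ satisfies
\[
\|\Lambda^2\Phi^{(n)}(x)\|\leq C\,|\tr\Lambda^2g|\leq C'e^{(\lambda_1+\lambda_2)(g)}\leq C'e^{-\Delta_1(n+r)}e^{2\lambda_1(g)} .
\]
Lemma~\ref{lem:close}, applied to $E$ and the same word, gives $e^{\lambda_1(g)}\leq C''\|\Phi^{(n)}(x)\|$. Therefore $\|\Lambda^2\Phi^{(n)}(x)\|/\|\Phi^{(n)}(x)\|^2=o(n^{-2})$ uniformly in $x$. By Lemma~\ref{lem:quad}, $\Phi$ is dominated.

\subsection{Proof of Theorem~\ref{thm:main} in the general case}

Choose a filtration $(S_b)$ of $E$ by $s$-subbundles with simple quotients $Q_b=S_b/S_{b-1}$. Choose also a filtration $(U_a)$ by $u$-subbundles with simple quotients $P_a=U_a/U_{a-1}$. By Lemma~\ref{lem:auto}, the $Q_b$ and $P_a$ have no nonzero proper subbundle. By Lemma~\ref{lem:inter}, every $U_a\cap S_b$ is a subbundle.

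Fix $b$, let $a$ be minimal with $U_a\cap S_b\not\subset S_{b-1}$, and put $I=U_a\cap S_b$. The map $I\to Q_b$ is nonzero, hence onto, and its kernel is $I'=U_a\cap S_{b-1}$. The kernel of $I\to P_a$ is $U_{a-1}\cap S_b$, which lies in $I'$ by minimality of $a$. So $I\to P_a$ is nonzero, hence onto. It sends $I'$ to a proper subbundle of $P_a$, that is, to $0$. Thus $Q_b\simeq I/I'\simeq P_a$ as bundles, and $Q_b$ inherits an unstable holonomy.

The bundle $\bigoplus_bQ_b$ therefore has both holonomies and is semisimple in both senses. Let $\bar\Phi$ be its cocycle. In a regular frame adapted to $(S_b)$, the cocycle $\Phi$ is block triangular with diagonal part $\bar\Phi$. So $\bar\Phi$ has the same periodic eigenvalues as $\Phi$, and it is dominated by Section~\ref{subsec:ss}. Moreover $\bar\Phi$ is a uniform limit of conjugates of $\Phi$ by constant diagonal matrices. By openness, one of these conjugates is dominated, and hence so is $\Phi$. \qed

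\begin{remark}
The theorem also holds for H\"older fiber-bunched cocycles over transitive Anosov diffeomorphisms. Pull the cocycle and its holonomies back by the H\"older coding of a Markov partition. Periodic points project to periodic points, and the inequality of Fact~\ref{fact:BG} passes to the factor.
\end{remark}

\section{The constant $2$ is optimal for locally constant cocycles}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. The endpoints of a horocyclic arc of length $n$ are at distance $2\log n+O(1)$. We map $\HH^2$ to a compact negatively curved complex $Y$ and cut a horocycle into finitely many kinds of pieces, which will be our alphabet. The arithmetic of a Baumslag--Solitar group forces every product of $n$ pieces to have translation length at least about $2\log n$. We then represent a finite-index subgroup of $\pi_1Y$ in $\mathrm{O}(N,1)$, losing only a small fraction of this length.

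The construction depends on a large rational number $r=a/b$, with $a,b$ coprime. A constant is \emph{absolute} if it depends neither on $r$ nor on later choices.

\subsection{A labelled tiling}

Let $P\subset\HH^2$ be a regular right-angled octagon, with sides indexed by $\ZZ/8$. Reflections in its sides generate a tiling, with folding map $\pi:\HH^2\to P$. The geodesics containing sides of octagons are called \emph{walls}. We use an upper half-plane model in which no wall ends at $\infty$, so that each wall has a Euclidean radius.

\begin{lem}\label{lem:walls}
There is an absolute $\kappa>1$ such that:
\begin{enumerate}
\item every point $z$ lies strictly below a wall of radius at most $\kappa\Ima z$;
\item for any $\varrho>0$, a geodesic segment contained in $\{\Ima\leq\varrho/\kappa\}$ meets at most one wall of radius at least $\varrho$.
\end{enumerate}
\end{lem}

\begin{proof}
The images of the tiling under isometries of $\HH^2$ form a compact family. In each of them, the upward ray from $\sqrt{-1}$ crosses some wall transversally. This is an open condition, and (1) follows.

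A geodesic segment in $\{\Ima\leq t\}$ has Euclidean diameter $O(t)$. If (2) failed for every $\kappa$, we could normalize $\varrho=1$ and let the segments shrink to $0$. A limit tiling would then have two distinct walls ending at $0$. But distinct walls either cross or lie at positive distance.
\end{proof}

Call a wall \emph{active} if its radius lies in $[r^{-k}/\kappa,r^{-k}]$ for some $k\in\ZZ$. The active walls cut $\HH^2$ into convex regions, which we call \emph{polygons}. The words \emph{edge} and \emph{vertex} will refer to this coarser tiling.

If a polygon has an interior point with $\Ima\leq r^{-k}/\kappa$, then by (1) it lies below an active wall of radius at most $r^{-k}$. Taking $k$ maximal, we see that polygons have hyperbolic diameter bounded in terms of $r$. They are right-angled, so they have at least five edges.

Cut each octagon into eight \emph{squares} by joining its center to the midpoints of its sides. The $0$-cells and $1$-cells of this subdivision are called \emph{nodes} and \emph{links}. Put $h=-\log\Ima$. To each node $z$ attach the integers
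\[
k(z)=\lfloor h(z)/\log r\rfloor,\qquad j(z)=\lfloor h(z)-k(z)\log r\rfloor,\qquad m(z)=\lfloor r^{k(z)}\operatorname{Re}z\rfloor,
\]
and the affine map $\psi_z(t)=r^{-k(z)}(t+m(z))$. Label the node $z$ by $(\pi(z),j(z))$, and the oriented link $(z,z')$ by $\psi_z^{-1}\psi_{z'}$. Only finitely many labels occur. Indeed $k(z)-k(z')$ is bounded, and $r^{k(z)-k(z')}m(z')-m(z)$ is bounded and has bounded denominator.

\subsection{A compact quotient}

We want a finite colouring of the tiling in which each polygon is determined by any one of its corners. This is a hyperbolic analogue of the deterministic tile sets of Kari--Papasoglu \cite{KaP}.

\begin{prop}\label{prop:Y}
Identifying polygons, edges and vertices of $\HH^2$ by suitable label-preserving isometries, one obtains a finite polygonal complex $Y$ in which the link graph of every vertex is bipartite and has no multiple edges.
\end{prop}

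\begin{proof}
\emph{Step 1: parents.} Fix a polygon, the \emph{root}. An edge of a polygon $Q$ is \emph{incoming} if its wall separates $Q$ from the root. The polygon across it is a \emph{parent} of $Q$. Each edge is incoming for exactly one of its two polygons. Non-adjacent edges of a right-angled polygon lie on disjoint geodesics. So a polygon other than the root has either one incoming edge, or two adjacent ones; we call it \emph{single} or \emph{double} accordingly.

We claim that a double polygon $Q$ has a single parent $Q'$ whose incoming edge is adjacent to $Q\cap Q'$. Let $Q_1,Q_2$ be the parents of $Q$, and $Q_0$ the fourth polygon at their common vertex. The edge $e_l=Q_0\cap Q_l$ is incoming for $Q_l$ and adjacent to $Q\cap Q_l$. If $Q_l$ is double, then the wall crossing $e_l$ at its other end separates $Q_l$, hence $Q_0$, from the root. If this held for both $l=1,2$, the first and last of four consecutive edges of $Q_0$ would be incoming. This is impossible, since $Q_0$ has at least five edges. Choose such a parent $Q'$ for each double $Q$.

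\emph{Step 2: types.} In each polygon, give every edge one of three \emph{letters} $A$, $B$, $A+B$, with different letters on adjacent edges. In a single polygon, give $A$ to the incoming edge and $B$ to both its neighbors. In a double polygon, give $A$ and $B$ to the two incoming edges.

In Step~3, $A$ and $B$ will become triples. The \emph{address} of a polygon is one of their six coordinates. For the root and for single polygons, it is the first coordinate of $B$. For a double polygon $Q$, consider the letter that the edge $Q\cap Q'$ has in $Q$. The address is the second or third coordinate of that letter, according as this edge precedes or follows the incoming edge of $Q'$.

Orient all edges. Number the edges of each polygon, and the four edges at each vertex, counterclockwise. We define \emph{types} as follows.
\begin{itemize}
\item The type of a vertex is its label.
\item The type of an edge consists of its labelled subdivision, its numbers at its two ends and, for the polygon on each side, the address of that polygon together with the number and letter of the edge in it.
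\item The type of a polygon consists of its labelled subdivision, up to isometry respecting the numbering, together with the types and orientations of its edges.
\end{itemize}
There are finitely many types. We regard types of polygons as elements of a finite abelian group $\mathcal C$.

\emph{Step 3: values.} We attach elements $A,B\in\mathcal C^3$ to each polygon $Q$, and a \emph{value} in $\mathcal C^3$ to each edge, by induction on the number of active walls separating $Q$ from the root.
\begin{itemize}
\item For the root, $A=0$ and $B=(\text{type of }Q,0,0)$.
\item If $Q$ is single, $A$ is the value of its incoming edge. The triple $B$ lists the type of $Q$, then the types of the polygons across the edges that precede and follow the incoming one.
\item If $Q$ is double, $A$ and $B$ are the values of its incoming edges.
\end{itemize}
Every other edge of $Q$ receives the value prescribed by its letter. By construction, the type of each polygon is found at its address.

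Let $Y$ be obtained by identifying vertices of the same type, edges of the same type and value, and polygons of the same type with the same $(A,B)$. The parity of the numbers at vertices makes the link graphs bipartite. Consider two ends of edges of $Y$ that span a corner. Their numbers tell us on which side of each edge the polygon lies. Their types then give their letters and numbers in that polygon, and its address. The letters differ, so the two values determine $(A,B)$, hence the type of the polygon. Thus the polygon and the corner are unique.
\end{proof}

By the link condition \cite[II.5]{BH}, the universal cover $\tilde Y$ is CAT$(-1)$, so $G=\pi_1Y$ is hyperbolic. The subdivision of $\tilde Y$ into squares is a CAT$(0)$ square complex, because the link graphs at the other nodes are $8$-cycles or complete bipartite graphs. The map $\pi$ is defined on $\tilde Y$, and $\HH^2\to Y$ lifts to a $1$-Lipschitz map $\iota:\HH^2\to\tilde Y$.

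The labels of links have trivial product around each square. So we can attach an affine map $\psi_u$ to each node $u$ of $\tilde Y$, in such a way that $\psi_u^{-1}\psi_{u'}$ is the label of the link $(u,u')$ and $\psi_{\iota(z)}=\psi_z$. There is a homomorphism $\psi$ from $G$ to the affine group with $\psi_{\gamma u}=\psi(\gamma)\psi_u$.

Let $r^{-k(u)}$ be the slope of $\psi_u$. Put $h(u)=k(u)\log r+j(u)$, and extend $h$ to $\tilde Y$ by interpolation on squares. Identify any polygon of $\tilde Y$ with a polygon of $\HH^2$ from which it comes. On this polygon,
\begin{equation}\label{eq:h}
h=-\log\Ima+\,k_0\log r+O(1)
\end{equation}
for some $k_0\in\ZZ$, with an absolute error.

\subsection{Bending into hyperbolic space}

We now bend the polygons into mutually orthogonal directions, an idea taken from Kapovich's work on polygons of finite groups \cite{Ka}. The point here is that the constants do not depend on $Y$.

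\begin{prop}\label{prop:bend}
There exist a finite-index subgroup $G'\subset G$, a representation $\rho:G'\to\mathrm{O}(N,1)$ and a $\rho$-equivariant map $F:\tilde Y\to\HH^N$ which is isometric on each polygon and sends geodesics to quasigeodesics with absolute constants.
\end{prop}

\begin{proof}
\emph{Step 1: the map.} For a node $u$, let $I(u)\subset\ZZ/8$ be the set of sides of $P$ that contain $\pi(u)$. Moving along a link adds or removes one element $i$ of $I(u)$, the \emph{index} of the link. Opposite links of a square have the same index, so each hyperplane $\hy$ of the square complex has an index. Consecutive links of a square have \emph{adjacent} indices, meaning that they differ by $\pm1$. Indices that are neither equal nor adjacent are called \emph{distant}.

A hyperplane $\hy$ of index $i$ runs alongside sides of octagons numbered $i$. Either all of these sides lie in edges of $\tilde Y$, or none does. In the second case, each such side belongs to exactly two octagons, and a hyperplane $\hy^*\neq\hy$ runs along it in the other octagon. This hyperplane does not depend on the side chosen, since exactly two links of index $i$ issue from each end of such a side.

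Fix a large integer $M$, to be specified below. By Agol \cite[Th.\,1.1]{Ag} and Haglund--Wise \cite[Th.\,1.3]{HW}, a hyperbolic group acting properly and cocompactly on a CAT$(0)$ cube complex has separable quasiconvex subgroups. This applies to the hyperplane stabilizers in $G$. So there is a finite-index normal subgroup $G'$ such that distinct hyperplanes crossed by a common path of at most $M$ links lie in distinct $G'$-orbits.

Let $n_i\in\RR^{2,1}$ be the inward unit normals of $P$. Then $\langle n_i,n_{i'}\rangle=0$ for adjacent indices, and $\langle n_i,n_{i'}\rangle\leq-(1+\sqrt2)$ for distant ones. Enlarge $\RR^{2,1}$ to $\RR^{N,1}$ by adding a spacelike unit vector $e_\hy\perp\RR^{2,1}$ for each $G'$-orbit of hyperplanes. We take these vectors mutually orthogonal, except that $e_{\hy^*}=-e_\hy$. For $\hy$ of index $i$, let $R_\hy$ be the reflection exchanging $n_i$ and $e_\hy$.

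Reflections with adjacent indices commute. So the product $R(u,v)$ of the $R_\hy$ along a path of links from $u$ to $v$ depends only on $u$ and $v$. Fix a node $u_0$ and put $\rho(\gamma)=R(u_0,\gamma u_0)$. Define $F=R(u_0,u)\circ\pi$ on the octagon with center $u$. These formulas agree on overlaps, because $R_\hy$ fixes side $i$ of $P$ pointwise. The product $R_\hy R_{\hy^*}$ acts on $\HH^2$ as the reflection in side $i$. Hence $F$ is isometric on each polygon, and in particular $1$-Lipschitz.

\emph{Step 2: a normal form.} Consider a shortest path of $m\leq M$ links from $u$ to $v$. It crosses distinct hyperplanes, so the corresponding vectors $e_\hy$ are distinct. Call two of its links \emph{paired} if they have the same index $i$ and all links between them have index $i\pm1$.

If the first of two paired links removed $i$, the second would add it. Between them the path would visit only nodes with $I\subset\{i-1,i+1\}$. Each such node has a unique link adding $i$, and for consecutive nodes these links are opposite in a square. The path would thus cross a hyperplane twice, which is impossible. So the first link adds $i$ and the second removes it, and no link belongs to two pairs.

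Bring the two reflections of each pair together by commutation, and merge them; this creates no new pair. We obtain $R(u,v)=g_1\cdots g_\ell$ with $\ell\geq m/2$. Each $g_j$ is a product of one or two distinct reflections of some index $i_j$, so that $g_jn_{i_j}\neq n_{i_j}$. The sequence $(i_j)$ is \emph{reduced}: no two equal terms are separated only by terms adjacent to them.

\emph{Step 3: ping-pong.} Let $o$ be the center of $P$ and $\alpha=\langle o,n_i\rangle>0$. Let $\cE_i$ consist of $-n_i$ and the vectors $\pm e_\hy$ with $\hy$ of index $i$. Put
\begin{align*}
C_i&=\{\xi\in\HH^N:\langle\xi,n_i-e\rangle\geq0\text{ for all }e\in\cE_i\},\\
D_i&=\{\xi\in\HH^N:\langle\xi,n_i-e\rangle\leq0\text{ for some }e\in\cE_i\}.
\end{align*}
Then $o\in C_i$ for all $i$. The element $g_j$ permutes the set $\cE_{i_j}\cup\{n_{i_j}\}$ and is the identity on its orthogonal complement. Hence $g_jC_{i_j}\subset D_{i_j}$, and $g_j$ preserves $C_i$ and $D_i$ when $i$ is adjacent to $i_j$.

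There is an absolute $c>0$ such that, for distant $i,i'$,
\begin{equation}\label{eq:pp}
\langle\xi,n_i-e\rangle\geq c\,|\langle\xi,o\rangle|\qquad\text{for all }\xi\in D_{i'},\ e\in\cE_i .
\end{equation}
To see this, let $\nu,\nu'$ be the unit vectors in the directions of $n_i-e$ and $n_{i'}-e'$, where $e'\in\cE_{i'}$ is chosen so that $\langle\xi,\nu'\rangle\leq0$. We have $\langle\nu,\nu'\rangle\leq-(1+\sqrt2)/2<-1$, so $\nu+\nu'$ is timelike, and $\langle o,\nu+\nu'\rangle>0$. These two scalar products range over an absolute finite set. Therefore $\langle\xi,\nu\rangle\geq\langle\xi,\nu+\nu'\rangle\geq c|\langle\xi,o\rangle|$. This proves \eqref{eq:pp}, and in particular $D_{i'}\subset C_i$.

Let $\xi_j=g_j\cdots g_\ell\,o$ and $\xi_{\ell+1}=o$. By descending induction on $j$, we have $\xi_j\in D_{i_j}$, and $\xi_j\in C_i$ whenever $(i,i_j,\dots,i_\ell)$ is reduced. Put $e=g_j^{-1}n_{i_j}\in\cE_{i_j}$. Then $g_j^{-1}o=o-\alpha(n_{i_j}-e)$, so
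\[
|\langle\xi_j,o\rangle|=|\langle\xi_{j+1},o\rangle|+\alpha\,\langle\xi_{j+1},n_{i_j}-e\rangle\geq|\langle\xi_{j+1},o\rangle| .
\]
By \eqref{eq:pp}, this step gains a factor $1+\alpha c$ if $\xi_{j+1}\in D_{i'}$ for some $i'$ distant from $i_j$.

This happens for at least one of the steps $j$ and $j+1$, provided $j\leq\ell-2$. That is clear if $i_{j+1}$ is distant from $i_j$ or from $i_{j+2}$. Otherwise $i_{j+2}=i_j\pm2$, and $\xi_{j+1}=g_{j+1}\xi_{j+2}\in D_{i_{j+2}}$. Hence $d(o,R(u,v)o)\geq c'm-C$ with absolute $c',C>0$.

It follows that $d(Fu,Fv)\geq c''d(u,v)-C'$, with absolute constants, for nodes joined by at most $M$ links. In a $\delta$-hyperbolic space, a path that is a quasigeodesic on all subsegments of length $L$ is a global quasigeodesic once $L$ is large; both $L$ and the resulting constants depend only on $\delta$ and the local constants \cite[Ch.\,3]{CDP}. For $\HH^N$, the constant $\delta$ does not depend on $N$, so $L$ is absolute. It suffices to choose $M$ so large that nodes near the ends of any segment of length at most $L$ in $\tilde Y$ are joined by at most $M$ links.
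\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{lem}\label{lem:length}
Let $\varepsilon>0$, and take $r$ and $\log a/\log r$ large enough. There is a constant $C$ with the following property. If $\gamma\in G'$ and $\psi(\gamma)$ is the translation by an integer $n\geq1$, then the translation length $\tau$ of $\rho(\gamma)$ is positive and at least $(2-\varepsilon)\log n-C$.
\end{lem}

\begin{proof}
The element $\gamma\neq1$ translates an axis in $\tilde Y$ by some length $\ell$, which is bounded below because $Y$ is compact. Proposition~\ref{prop:bend} gives $\tau\geq c\ell>0$. Since $\psi(\gamma)$ has slope $1$, the function $h$ is periodic along the axis. Let $\omega$ be its oscillation there.

\emph{A geometric bound.} Let $C_1$ be a large absolute constant. Consider a subsegment of the axis along which $h$ stays in an interval $[k\log r+C_1,(k+1)\log r-C_1]$ and goes from one end of it to the other. By \eqref{eq:h}, any part of this subsegment lying in one polygon corresponds to a segment of $\HH^2$ in a strip
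\[
r^{-k'-1}<\Ima\leq r^{-k'}/\kappa^2 .
\]
An active wall meeting this strip has radius at least $r^{-k'}/\kappa$. By Lemma~\ref{lem:walls}.(2), each such part meets at most one active wall. So our subsegment avoids the vertices, and it either lies in an edge or meets the edges at most once. It is therefore a union of at most two segments on which $F$ is isometric. By \eqref{eq:h}, their total length is at least $\log r$ minus an absolute constant.

One period of the axis contains at least $2(\omega/\log r-2)$ disjoint subsegments of this kind. By the Morse lemma, distances along the image of the axis are additive up to an absolute error for each cut. Summing over many periods gives, with $C_2$ absolute,
\begin{equation}\label{eq:geom}
\tau\geq2\Big(\frac{\omega}{\log r}-2\Big)(\log r-C_2).
\end{equation}

\emph{An arithmetic bound.} From now on, constants may depend on $Y$. Choose a path of nodes $u_0,\dots,u_L=\gamma u_0$ at bounded distance from the axis, with $L\leq C\ell$. Let $k_-$ and $k_+$ be the least and greatest values of $k(u_l)$. We have
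\[
n=\psi_{u_L}(0)-\psi_{u_0}(0)=\sum_{l<L}r^{-k(u_l)}\theta_l,
\]
where the $\theta_l$ lie in a fixed finite set of rationals, with common denominator $D$. Taking absolute values gives $n\leq C\ell\,r^{-k_-}$.

If $k_+<0$, then $b^{-k_-}Dn$ is divisible by $a^{-k_+}$, and so is $Dn$ since $a,b$ are coprime. In all cases, $-k_+\leq\log(Dn)/\log a$. Therefore
\begin{equation}\label{eq:arith}
\omega\geq(k_+-k_-)\log r-C\geq\Big(1-\frac{\log r}{\log a}\Big)\log n-\log\ell-C' .
\end{equation}

Let $\delta>0$ be small. Choose $r=a/b$ with $C_2\leq\delta\log r$ and $\log r\leq\delta\log a$. Since $\tau\geq c\ell$, we have $\log\ell\leq\delta\tau+C$. Now \eqref{eq:geom} and \eqref{eq:arith} give $(1+2\delta)\tau\geq2(1-\delta)^2\log n-C$, and the lemma follows.
\end{proof}

For each integer $l\geq0$, choose a node $z_l$ of $\HH^2$ nearest to $l+\frac12+\sqrt{-1}\,r^{-1/2}$. Since $r$ is large, $\psi_{z_l}$ is the translation by $l$. Choose $J$ such that every $G'$-orbit met by the sequence $\iota(z_l)$ is already met for some $l<J$. Write
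\[
\iota(z_{nJ})=\gamma_n\,\iota(z_{l_n})\qquad\text{with }\gamma_n\in G',\quad0\leq l_n<J .
\]
The elements $\gamma_n^{-1}\gamma_{n+1}$ move a base point by a bounded amount, so they form a finite set $S$. Moreover $\psi(\gamma_n^{-1}\gamma_{n+1})$ is the translation by $J+l_n-l_{n+1}\geq1$.

Define $\Phi(x)=\rho(x_0)$ on the full shift $S^{\ZZ}$. For an isometry $g$ of $\HH^N$, the gap $(\lambda_1-\lambda_2)(g)$ is the translation length of $g$, and $(\mu_1-\mu_2)(g)=d(o,go)$ in a suitable basis.

Any product of $n$ elements of $S$ is sent by $\psi$ to the translation by an integer at least $n$. So Lemma~\ref{lem:length} gives the required bounds on $\Delta_1(n)$. On the other hand, $\gamma_0^{-1}\gamma_n$ is a product of $n$ elements of $S$. Since $F\circ\iota$ is $1$-Lipschitz,
\[
d\big(o,\rho(\gamma_0^{-1}\gamma_n)o\big)\leq d(z_0,z_{nJ})+O(1)=2\log n+O(1).
\]
By Fact~\ref{fact:BG}, $\Phi$ has no dominated splitting of index $1$. \qed

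\section{An example in dimension two}\label{sec:SL2}

We prove Proposition~\ref{prop:SL2} by perturbing a unipotent cocycle away from a subshift that is badly approximated by periodic orbits. Such subshifts were studied by Bressaud--Quas \cite{BQ}.

For $j\geq0$, let $f_j$ be a binary de Bruijn sequence of order $2^j$. It has period $2^{2^j}$, and any $2^j$ consecutive terms determine their position modulo this period. For $k=2^j(2m+1)\geq1$, put $z_k=(j\bmod2,\,f_j(m))\in\{0,1\}^2$. Let $\cL$ be the set of finite subwords of $z$, including the empty word.

A word of $\cL$ of length $4^{j+1}$ determines its position modulo $2^{2^j}$. Indeed, suppose that two occurrences differ by a shift $t$ of $2$-adic valuation $l\leq j$. The first occurrence contains a position of valuation $l+1$, whose shift has valuation $l$. This contradicts the equality of first coordinates. So $2^{j+1}$ divides $t$. The second coordinates at positions of valuation $j$ then show that $2^{2^j}$ divides $t$.

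On the full shift over $\{0,1\}^2$, put
\[
\ell(x)=\sup\{l:x_0\cdots x_{l-1}\in\cL\},\qquad\eta(x)=(1+\ell(x))^{-6},
\]
and define
\[
\Phi(x)=U\,V(x),\qquad U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad V(x)=\begin{pmatrix}1&0\\\eta(x)&1\end{pmatrix}.
\]
If $x_0x_1\cdots=z_1z_2\cdots$, then $\Phi^{(n)}(x)=U^n$ for all $n$. So $\Phi$ is not dominated.

\emph{Holonomies.} We have $\var_m\eta\leq m^{-6}$, so $\Phi$ is regular. It depends only on the future, so we can take $H^s=\id$. Let $\Psi(x)$ be the product, in increasing order of $k$, of the matrices $U^kV(\sigma^{-k}x)U^{-k}$ over those $k\geq1$ for which $x_{-k}\cdots x_0\in\cL$. For such $k$ we have $\eta(\sigma^{-k}x)\leq k^{-6}$. So the $k$-th factor is $\id+O(k^{-4})$, and the product converges. Moreover,
\[
\var_m\Psi=O\Big(\sum_{k\leq m}k^2m^{-6}+\sum_{k>m}k^{-4}\Big)=O(m^{-3}).
\]
For the remaining $k$, the matrix $\Phi(\sigma^{-k}x)$ depends only on $x_{-k}\cdots x_0$. Hence, for $x\sim_uy$,
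\[
H^u_{x,y}:=\lim_{n\to\infty}\Phi^{(n)}(\sigma^{-n}y)\,\Phi^{(n)}(\sigma^{-n}x)^{-1}=\Psi(y)\Psi(x)^{-1},
\]
and this is an unstable holonomy in the sense of Definition~\ref{def:hol}.

\emph{Periodic gaps.} Let $\sigma^nx=x$ with $n\geq2$, and let $j$ be minimal with $2^{2^j}>n$. Suppose that all subwords of $x$ of length $4^{j+1}+1$ were in $\cL$. Then the position modulo $2^{2^j}$ would increase by one at each shift, forcing $2^{2^j}$ to divide $n$. This is impossible. So, after shifting $x$, we may assume $\ell(x)\leq4^{j+1}\leq16(\log_2n)^2$. All entries are nonnegative, so
\[
\tr\Phi^{(n)}(x)\geq\tr\big(U^nV(x)\big)=2+n\,\eta(x)\geq c\,n(\log n)^{-12}.
\]
Finally, $(\lambda_1-\lambda_2)(g)\geq2\log(\tr g/2)$ for $g\in\SL(2,\RR)$ of positive trace. This gives $\Delta_1(n)\geq2\log n-24\log\log n-O(1)$. \qed

\end{document}
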